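\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cs}{\bm{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{A short proof of the Marchenko-Pastur law for Daniell smoothed periodograms}
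\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Let $X_0,\dots,X_{n-1}$ be observations of a $d$-dimensional linear process and let $S(\theta)$ be their Daniell smoothed periodogram, the mean of the periodograms at the $2m+1$ Fourier frequencies nearest to $\theta$. Deitmar proved that, for $d \asymp m \asymp n^\alpha$, the eigenvalues of $S(\theta)$ almost surely obey a Marchenko-Pastur law at all frequencies simultaneously, even if the components of the process are dependent. We give a short proof of this theorem from two identities, one for shifting the innovations by a time step and one for exchanging a row of the innovation matrix. The only result taken from random matrix theory is the classical law for i.i.d.\ Gaussian data.

Gaussian and non-Gaussian innovations are treated together. For the latter the hypotheses become weaker: four moments replace all moments, and the condition $\alpha>\frac12$ is relaxed to $\log n \ll d \ll n$.
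\end{abstract}

\section{Introduction}
The second order structure of a stationary time series is described by its spectral density matrix, which is usually estimated by averaging periodograms over a window of neighboring frequencies (\cite{BD}). If the dimension is comparable to the length of the window, the eigenvalues of this estimator are spread out in the same way as those of a high-dimensional sample covariance matrix (\cite{MP,Silverstein}).

Loubaton and Rosuel \cite{LR} established the Marchenko-Pastur law for the smoothed spectral coherence matrix of Gaussian series with independent components. In the time domain, limiting spectral distributions of auto-covariance matrices were found in \cite{LAP} for linear processes with simultaneously diagonalizable coefficients, and in \cite{BB} without that restriction. Deitmar \cite[Theorem 2.3]{Deitmar} showed that the Daniell smoothed periodogram satisfies the Marchenko-Pastur law with no diagonalizability assumption at all. The purpose of this paper is to give an elementary proof of that theorem in its full strength.

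\subsection{Model and notation}
We write $\|\cdot\|$ for the Euclidean norm of vectors and the operator norm of matrices, and $\|\cdot\|_F$ for the Frobenius norm. The empirical spectral distribution (ESD) of a Hermitian $(d\times d)$ matrix $A$ is $\hat\mu_A \coloneqq \frac1d\sum_{j=1}^d\delta_{\lambda_j(A)}$.

\begin{assumption}[Linear process]\label{Ass_Linear}\ \\
The $\R^d$-valued process $(X_t)_{t\in\Z}$ is given by
\begin{align*}
& X_t=\sum_{k=0}^\infty \Psi_k\eta_{t-k} \ ,
\end{align*}
where the $\Psi_k\in\R^{d\times d}$ are deterministic with $\sum_k\|\Psi_k\|<\infty$, and the real random variables $(\eta_t)_l$, $t\in\Z$, $l\le d$, are independent with mean zero and variance one.
\end{assumption}

The transfer function and the spectral density matrix of this process are
\begin{align*}
& G(\theta)\coloneqq\sum_{k=0}^\infty e^{-ik\theta}\Psi_k \quad\text{ and }\quad F(\theta)=G(\theta)G(\theta)^* \ .
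\end{align*}
Frequencies are read modulo $2\pi$. Let $\Theta_n\coloneqq\frac{2\pi}{n}\{0,\dots,n-1\}$ be the Fourier grid and let $[\theta]_n\coloneqq\frac{2\pi}{n}\lfloor\frac{n\theta}{2\pi}+\frac12\rfloor$ be the grid point nearest to $\theta$. For a bandwidth $m$ with $M\coloneqq 2m+1\le n$, the Daniell smoothed periodogram is
\begin{align*}
& S(\theta)\coloneqq\frac1M\sum_{j=-m}^m I\Big([\theta]_n+\frac{2\pi j}{n}\Big) \ , \quad\text{ where }\quad I(\theta)\coloneqq\frac1n\sum_{t,t'=0}^{n-1}e^{i(t'-t)\theta}X_tX_{t'}^\top \ .
\end{align*}
For $\omega\in\Theta_n$ put $\omega_j\coloneqq\omega+\frac{2\pi j}{n}$. The $(n\times M)$ matrix
\begin{align*}
& U_\omega\coloneqq\frac{1}{\sqrt n}\big(e^{-it\omega_j}\big)_{0\le t<n,\ |j|\le m}
\end{align*}
has orthonormal columns. With $\bm X\coloneqq[X_0,\dots,X_{n-1}]$ we have
\begin{align}\label{Eq_Product}
& S(\theta)=Z([\theta]_n)Z([\theta]_n)^* \quad\text{ for }\quad Z(\omega)\coloneqq\frac{1}{\sqrt M}\bm XU_\omega \ .
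\end{align}
Similarly, $\bm\eta\coloneqq[\eta_0,\dots,\eta_{n-1}]$ is the innovation matrix. The symbol $\bm\xi$ always denotes a $(d\times M)$ matrix of i.i.d.\ real standard normal variables. We study eigenvalues through the single statistic
\begin{align*}
& \Phi(W)\coloneqq\frac1d\tr\big((\Id_d+WW^*)^{-1}\big)=\int\frac{1}{1+\lambda}\,d\hat\mu_{WW^*}(\lambda) \ , \qquad W\in\C^{d\times M} \ .
\end{align*}

\begin{remark}[Dependence on $n$]\ \\
The quantities $d$, $m$, $\Psi_k$, $\eta_t$ and everything built from them may vary with $n$, and all limits are taken as $n\to\infty$. The processes for different $n$ live on one probability space, but their joint distribution is arbitrary.
\end{remark}

\subsection{Marchenko-Pastur law}
The limit is defined by the classical theorem for i.i.d.\ data, which we need only for Gaussian entries and only in expectation.

\begin{lemma}[Classical Marchenko-Pastur law; Theorem 1.1 of \cite{Silverstein}]\label{Lemma_MP}\ \\
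Let $d,M\to\infty$ with $\frac dM\to c\in(0,\infty)$. Let $T_n\in\C^{d\times d}$ be deterministic and positive semi-definite with $\hat\mu_{T_n}\Rightarrow H$ for a probability measure $H$ on $[0,\infty)$, and set $\hat\Sigma_n\coloneqq\frac1MT_n^{1/2}\bm\xi\bm\xi^\top T_n^{1/2}$. There is a probability measure $\nu_{c,H}$ on $[0,\infty)$ such that
\begin{align*}
& \E\Big[\int f\,d\hat\mu_{\hat\Sigma_n}\Big]\longrightarrow\int f\,d\nu_{c,H}
\end{align*}
for all bounded continuous $f$. For $\Im(z)>0$, its Stieltjes transform $\cs(z)=\int\frac{d\nu_{c,H}(\lambda)}{\lambda-z}$ is the unique solution of
\begin{align}\label{Eq_MP}
& \cs(z)=\int\frac{dH(\lambda)}{\lambda(1-c-cz\cs(z))-z}
\end{align}
with $\Im\big(c\cs(z)-\frac{1-c}{z}\big)>0$.
\end{lemma}

In \cite{Silverstein} the convergence is almost sure and the sequence is indexed by $d$. The form above follows by bounded convergence, after passing to subsequences along which $d$ increases strictly.

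\subsection{Dependent components and independent rows}
The proof in \cite{Deitmar}, the only earlier one we know of, has two stages. For Gaussian innovations, $S(\omega)$ is compared with $\frac1MG(\omega)\bm\eta U_\omega U_\omega^*\bm\eta^\top G(\omega)^*$ by means of a trace moment bound, which is derived from Wick's formula and a count of ribbon graphs. The local law of \cite{AEK} is then applied, with a separate argument at the frequencies $0$ and $\pi$. For other innovations, the process is truncated to a finite moving average, the scalar innovations are replaced one at a time, and concentration is proved with respect to the $n$ time points. This last step is the source of the condition $\alpha>\frac12$. The later paper \cite{Deitmar2} treats general sums $\sum_rA_r\bm\eta B_r$, but its normalization is meant for $d$ comparable to $n$ and does not capture the present regime.

We keep the comparison matrix of \cite{Deitmar} and replace the rest by two observations. First, the comparison is only needed in the Frobenius norm, where the error has a pathwise bound that does not involve the frequency. Second, $\bm\eta U_\omega$ has $d$ independent rows, whatever the distribution of the innovations. Multiplication by $G(\omega)$ mixes these rows, but one orthogonal projection shows that each row still enters the Gram matrix through a single positive rank-one term. One formula then gives both concentration and universality.

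The underlying techniques are known. Factoring the transfer function out of a finite Fourier transform is Bartlett's decomposition (see \cite[Section 10.3]{BD}, and \cite{LRV} for its use in high dimensions). Exchanging whole vectors with the help of the Sherman-Morrison formula and the concentration of quadratic forms is the method of Yaskov \cite{Yaskov1,Yaskov2}, who builds on work of Girko and Gupta. We adapt it to vectors that are mixed by a matrix. Concentration of spectral statistics through low-rank changes and bounded differences is taken from \cite{ElKaroui,GL}, and is also used in \cite{LAP,Deitmar}.

\section{Main results}

\begin{assumption}\label{Ass_Main}\
\begin{itemize}
\item[A1)] \textit{Dimension and bandwidth:}\\
We have $\frac dM\to c\in(0,\infty)$, $\frac Mn\to0$ and $\frac{d}{\log n}\to\infty$.
\item[A2)] \textit{Short memory:}\\
There is a constant $\cK$ with $\|\Psi_0\|+\sum_{k=1}^\infty k\|\Psi_k\|\le\cK$ for all $n$.
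\item[A3)] \textit{Population spectrum:}\\
For each $\theta\in[0,2\pi)$, the ESD $\hat\mu_{F(\theta)}$ converges weakly to a probability measure $H_\infty(\theta)$.
\item[A4)] \textit{Fourth moments:}\\
There is a constant $\kappa\ge3$ with $\E[(\eta_t)_l^4]\le\kappa$ for all $n$, $t$ and $l$.
\end{itemize}
\end{assumption}

\begin{remark}[Comparison of assumptions]\ \\
The hypotheses of \cite[Theorem 2.3]{Deitmar} imply ours. There, $d\asymp m\asymp n^\alpha$ with $\alpha\in(0,1)$, conditions (A2) and (A3) are imposed, and the innovations are either Gaussian or have uniformly bounded moments of all orders. In both cases (A4) holds. We do not use the further conditions that $\sum_{k\ge K}\|\Psi_k\|=O(K^{-\gamma})$ for some $\gamma>1$ and, in the non-Gaussian case, that $\alpha>\frac12$ and $\gamma$ is sufficiently large.

Two conventions need comment. In Assumption 2.1 of \cite{Deitmar}, the letter $c$ denotes $\lim\frac dm$. The parameter in (\ref{Eq_MP}) must however be $\lim\frac{d}{2m+1}$, which is the value used in the proofs there (Lemma 4.3 and Section 6). Indeed, for Gaussian white noise, $\theta\notin\{0,\pi\}$ and large $n$, the matrix $MS(\theta)$ is complex Wishart with $M$ degrees of freedom. Also, the centering of the innovations is left implicit in \cite{Deitmar}. It is no restriction: a stationary process has constant mean, and subtracting it changes $\bm X$ by a matrix of rank at most one, which does not affect the limiting ESD.
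\end{remark}

\begin{theorem}[Marchenko-Pastur law at all frequencies]\label{Thm_Main}\ \\
Under Assumptions \ref{Ass_Linear} and \ref{Ass_Main}, let $\nu_\infty(\theta)\coloneqq\nu_{c,H_\infty(\theta)}$. Then
\begin{align*}
& \bP\Big(\forall\theta\in[0,2\pi):\ \hat\mu_{S(\theta)}\xRightarrow{n\to\infty}\nu_\infty(\theta)\Big)=1 \ .
\end{align*}
On the same event of probability one, $\hat\mu_{S(\theta_n)}\Rightarrow\nu_\infty(\theta)$ whenever $\theta_n\to\theta$.
\end{theorem}

The random matrix part of the argument is the following non-asymptotic bound, in which no time series appears.

\begin{theorem}[Row replacement bound]\label{Thm_Rows}\ \\
Let $\bm\eta$ be a real $(d\times n)$ matrix whose entries are independent with mean zero, variance one and fourth moments at most $\kappa$, where $\kappa\ge3$. Let $G\in\C^{d\times d}$ and $U\in\C^{n\times M}$ be deterministic with $U^*U=\Id_M$. Then for every $\varepsilon>0$
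\begin{align*}
& \bP\bigg(\Big|\Phi\Big(\frac{G\bm\eta U}{\sqrt M}\Big)-\E\Big[\Phi\Big(\frac{G\bm\xi}{\sqrt M}\Big)\Big]\Big|\ge\frac{12\sqrt\kappa\,\|G\|^2}{\sqrt M}+\varepsilon\bigg)\le2e^{-2d\varepsilon^2} \ .
\end{align*}
\end{theorem}

\begin{remark}[Scope of the row replacement bound]\ \\
The bound does not depend on $n$, and it uses nothing about $U$ except that its columns are orthonormal. For this reason the frequencies $0$ and $\pi$, at which $U_\omega$ contains pairs of complex conjugate columns, need no separate treatment. The matrix $G$ may be singular.
\end{remark}

\section{Proof of Theorem \ref{Thm_Rows}}
We use a standard variance bound. Its proof, like those of the two lemmas in Section \ref{Sec_Main}, takes a few lines and is given in the appendix.

\begin{lemma}[Quadratic forms]\label{Lemma_Quad}\ \\
Let $x^\top$ be a row of $\bm\eta$ and $y=M^{-1/2}U^*x$. For every deterministic Hermitian $A\in\C^{M\times M}$,
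\begin{align}\label{Eq_Quad}
& \E[y]=0 \ , \qquad \E[yy^*]=\frac1M\Id_M \ , \qquad \Var(y^*Ay)\le\frac{\kappa\|A\|^2}{M} \ .
\end{align}
\end{lemma}

Take $\bm\xi$ independent of $\bm\eta$. Denote the rows of $M^{-1/2}\bm\eta U$ by $y_1^*,\dots,y_d^*$ and those of $M^{-1/2}\bm\xi$ by $\tilde y_1^*,\dots,\tilde y_d^*$. These $2d$ vectors are independent and all satisfy (\ref{Eq_Quad}). For the $\tilde y_l$, this is the case $n=M$, $U=\Id_M$ of the lemma.

\medskip\noindent
\textit{Isolating one row:}\\
Let $Y$ be any $(d\times M)$ matrix, with rows $u_1^*,\dots,u_d^*$, and fix $l\le d$. Write the $l$-th column of $G$ as $\sigma q$, where $q$ is a unit vector and $0\le\sigma\le\|G\|$. With the projection $P\coloneqq\Id_d-qq^*$ we split
\begin{align*}
& (GY)^*(GY)=(PGY)^*(PGY)+ww^* \ , \qquad w\coloneqq Y^*G^*q \ .
\end{align*}
The vector $a\coloneqq G^*q$ satisfies $a_l=\sigma$ and $\|a\|\le\|G\|$, so
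\begin{align*}
& w=\sigma u_l+v \ , \qquad v\coloneqq\sum_{j\ne l}a_ju_j \ .
\end{align*}
The $l$-th column of $PG$ is zero. Hence neither $v$ nor
\begin{align*}
& Q\coloneqq\big(\Id_M+(PGY)^*(PGY)\big)^{-1}
\end{align*}
depends on $u_l$. The matrices $(GY)(GY)^*$ and $(GY)^*(GY)$ have the same non-zero eigenvalues, so the Sherman-Morrison formula gives
\begin{align}\label{Eq_Key}
& d\cdot\Phi(GY)=d-M+\tr(Q)-h(\sigma u_l+v) \ , \qquad h(w)\coloneqq\frac{w^*Q^2w}{1+w^*Qw} \ .
\end{align}
Since $0\preceq Q\preceq\Id_M$, we have $0\le h\le1$.

\medskip\noindent
\textit{Concentration:}\\
By (\ref{Eq_Key}), changing one row of $Y$ changes $\Phi(GY)$ by at most $\frac1d$. McDiarmid's inequality (\cite[Theorem 6.2]{BLM}) states that a function of $d$ independent arguments with this property differs from its mean by $\varepsilon$ or more with probability at most $2e^{-2d\varepsilon^2}$. This applies to $\Phi(M^{-1/2}G\bm\eta U)$, and it remains to compare the means.

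\medskip\noindent
\textit{Comparison of means:}\\
For $0\le l\le d$, let $Y_l$ have the rows $y_1^*,\dots,y_l^*,\tilde y_{l+1}^*,\dots,\tilde y_d^*$. For $l\ge1$, the matrices $Y_l$ and $Y_{l-1}$ differ only in row $l$. They therefore give the same $Q$ and $v$ in (\ref{Eq_Key}), and $(Q,v)$ is independent of $(y_l,\tilde y_l)$. The summands of $v$ are independent and centered, so
\begin{align*}
& \E[\|v\|^2]=\sum_{j\ne l}|a_j|^2\le\|G\|^2 \ .
\end{align*}
Put $w=\sigma y_l+v$ and $\tilde w=\sigma\tilde y_l+v$. For $A\in\{Q,Q^2\}$ define
\begin{align*}
& D_A\coloneqq w^*Aw-\tilde w^*A\tilde w=\sigma^2\big(y_l^*Ay_l-\tilde y_l^*A\tilde y_l\big)+2\sigma\Re\big(v^*A(y_l-\tilde y_l)\big) \ .
\end{align*}
Condition on $(Q,v)$ and use (\ref{Eq_Quad}) with $\|A\|\le1$. The two quadratic forms on the right have the same mean $\frac1M\tr(A)$ and variances at most $\frac\kappa M$. The variables $v^*Ay_l$ and $v^*A\tilde y_l$ have second absolute moments at most $\frac1M\|v\|^2$. Consequently
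\begin{align*}
& \E[|D_A|]\le\frac{2\sigma^2\sqrt\kappa+4\sigma\E[\|v\|]}{\sqrt M}\le\frac{6\sqrt\kappa\,\|G\|^2}{\sqrt M} \ .
\end{align*}
Finally, (\ref{Eq_Key}) and $0\le h\le1$ give
\begin{align*}
& d\cdot\big|\Phi(GY_l)-\Phi(GY_{l-1})\big|=|h(w)-h(\tilde w)|=\frac{|D_{Q^2}-h(\tilde w)D_Q|}{1+w^*Qw}\le|D_{Q^2}|+|D_Q| \ .
\end{align*}
Taking expectations and summing over $l=1,\dots,d$, we obtain
\begin{align*}
& \big|\E[\Phi(GY_d)]-\E[\Phi(GY_0)]\big|\le\frac{12\sqrt\kappa\,\|G\|^2}{\sqrt M} \ .
\end{align*}
As $Y_d=M^{-1/2}\bm\eta U$ and $Y_0=M^{-1/2}\bm\xi$, the theorem follows. \qed

\section{Proof of Theorem \ref{Thm_Main}}\label{Sec_Main}
The dependence in time is removed by the next proposition, which is proved in Section \ref{Sec_Prop}.

\begin{proposition}[Factoring out the transfer function]\label{Prop_Approx}\ \\
Under Assumptions \ref{Ass_Linear} and \ref{Ass_Main}, almost surely
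\begin{align*}
& \max_{\omega\in\Theta_n}\frac{1}{\sqrt{dM}}\big\|\bm XU_\omega-G(\omega)\bm\eta U_\omega\big\|_F\longrightarrow0 \ .
\end{align*}
\end{proposition}

We also need two elementary properties of $\Phi$.

\begin{lemma}[Lipschitz continuity]\label{Lemma_Lip}\ \\
For $W,W'\in\C^{d\times M}$ we have $|\Phi(W)-\Phi(W')|\le d^{-1/2}\|W-W'\|_F$.
\end{lemma}

\begin{lemma}[Convergence criterion]\label{Lemma_Conv}\ \\
Let $\mu_n$ and $\nu$ be probability measures on $[0,\infty)$. If $\int\frac{d\mu_n(\lambda)}{1+s^2\lambda}\to\int\frac{d\nu(\lambda)}{1+s^2\lambda}$ for all rational $s>0$, then $\mu_n\Rightarrow\nu$.
\end{lemma}

By (A2), the transfer function satisfies
\begin{align}\label{Eq_G}
& \|G(\theta)\|\le\cK \quad\text{ and }\quad \|G(\theta)-G(\theta')\|\le\cK|\theta-\theta'| \ .
\end{align}
For rational $s>0$, define the deterministic function
\begin{align*}
& \varphi_{n,s}(\theta)\coloneqq\E\big[\Phi\big(sM^{-1/2}G(\theta)\bm\xi\big)\big] \ .
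\end{align*}

\medskip\noindent
\textit{The exceptional set:}\\
Apply Theorem \ref{Thm_Rows} to $sG(\omega)$ and $U_\omega$ for each of the $n$ points $\omega\in\Theta_n$. The failure probabilities add up to at most $2ne^{-2d\varepsilon^2}$, which by (A1) is summable in $n$ for every $\varepsilon>0$. The Borel-Cantelli lemma gives
\begin{align*}
& \max_{\omega\in\Theta_n}\big|\Phi\big(sM^{-1/2}G(\omega)\bm\eta U_\omega\big)-\varphi_{n,s}(\omega)\big|\longrightarrow0
\end{align*}
almost surely. By Proposition \ref{Prop_Approx} and Lemma \ref{Lemma_Lip}, there is thus an event $\Omega_0$ of probability one on which
\begin{align}\label{Eq_Uniform}
& \max_{\omega\in\Theta_n}\big|\Phi\big(sZ(\omega)\big)-\varphi_{n,s}(\omega)\big|\longrightarrow0 \quad\text{ for all rational } s>0 \ .
\end{align}

\medskip\noindent
\textit{Identification of the limit:}\\
Let $\theta_n\to\theta$. Lemma \ref{Lemma_Lip}, (\ref{Eq_G}) and $\E[\|\bm\xi\|_F]\le\sqrt{dM}$ show that
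\begin{align*}
& \big|\varphi_{n,s}([\theta_n]_n)-\varphi_{n,s}(\theta)\big|\le s\cK\Big(|\theta_n-\theta|+\frac\pi n\Big)\longrightarrow0 \ .
\end{align*}
Write $G(\theta)=OT_n^{1/2}$ with $O$ unitary and $T_n=G(\theta)^*G(\theta)$. The factor $O$ does not affect $\Phi$, and $T_n$ has the same eigenvalues as $F(\theta)$. So (A3) and Lemma \ref{Lemma_MP} give $\varphi_{n,s}(\theta)\to\int(1+s^2\lambda)^{-1}\,d\nu_\infty(\theta)(\lambda)$. Both of these limits are deterministic, so no further null sets arise. By (\ref{Eq_Product}) and (\ref{Eq_Uniform}), everywhere on $\Omega_0$
\begin{align*}
& \int\frac{d\hat\mu_{S(\theta_n)}(\lambda)}{1+s^2\lambda}=\Phi\big(sZ([\theta_n]_n)\big)\longrightarrow\int\frac{d\nu_\infty(\theta)(\lambda)}{1+s^2\lambda}
\end{align*}
for all rational $s>0$. Lemma \ref{Lemma_Conv} yields $\hat\mu_{S(\theta_n)}\Rightarrow\nu_\infty(\theta)$. The event $\Omega_0$ depends neither on $\theta$ nor on $(\theta_n)$, so both assertions are proved. \qed

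\section{Proof of Proposition \ref{Prop_Approx}}\label{Sec_Prop}
Let $\bm\eta^{[k]}\coloneqq[\eta_{-k},\dots,\eta_{n-1-k}]$ be the innovation matrix delayed by $k$ steps, so that $\bm\eta^{[0]}=\bm\eta$. Then $\bm X=\sum_k\Psi_k\bm\eta^{[k]}$. This series converges absolutely almost surely, because $\E[\|\bm\eta^{[k]}\|_F]\le\sqrt{dn}$.

\medskip\noindent
\textit{One time step:}\\
Fix $\omega\in\Theta_n$ and write $U=U_\omega$. Since $e^{-in\omega_j}=1$, shifting the summation index gives
\begin{align*}
& \sum_{t=0}^{n-1}\eta_{t-k-1}e^{-it\omega_j}=e^{-i\omega_j}\sum_{t=0}^{n-1}\eta_{t-k}e^{-it\omega_j}+b_k \ , \qquad b_k\coloneqq\eta_{-k-1}-\eta_{n-1-k} \ .
\end{align*}
With $\Lambda\coloneqq\diag(e^{-i\omega_j})_{|j|\le m}$ and $\bm1\coloneqq(1,\dots,1)^\top\in\R^M$, this reads
\begin{align*}
& \bm\eta^{[k+1]}U=\bm\eta^{[k]}U\Lambda+n^{-1/2}\,b_k\bm1^\top \ .
\end{align*}
We have $\|U\|=1$ and $\|\Lambda-e^{-i\omega}\Id_M\|\le\frac{\pi M}{n}$. Therefore
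\begin{align}\label{Eq_Step}
& \frac{\|\bm\eta^{[k+1]}U-e^{-i\omega}\bm\eta^{[k]}U\|_F}{\sqrt{dM}}\le\pi\sqrt{\frac Mn}\,\frac{\|\bm\eta^{[k]}\|_F}{\sqrt{dn}}+\frac{\|b_k\|}{\sqrt{dn}}\le\pi\sqrt{\frac Mn}+\rho_k \ ,
\end{align}
where
\begin{align*}
& \rho_k\coloneqq\pi\sqrt{\frac Mn}\,|\Delta_k|^{\frac12}+\frac{\|b_k\|}{\sqrt{dn}} \quad\text{ and }\quad \Delta_k\coloneqq\frac{\|\bm\eta^{[k]}\|_F^2}{dn}-1 \ .
\end{align*}
The right hand side of (\ref{Eq_Step}) does not involve $\omega$.

\medskip\noindent
\textit{Summation over the lags:}\\
By definition of $G$ and a telescoping sum,
\begin{align*}
\bm XU-G(\omega)\bm\eta U & =\sum_{k=1}^\infty\Psi_k\big(\bm\eta^{[k]}U-e^{-ik\omega}\bm\eta^{[0]}U\big)\\
& =\sum_{k=1}^\infty\Psi_k\sum_{l=0}^{k-1}e^{-i(k-1-l)\omega}\big(\bm\eta^{[l+1]}U-e^{-i\omega}\bm\eta^{[l]}U\big) \ .
\end{align*}
So (\ref{Eq_Step}) and (A2) give
\begin{align*}
& \max_{\omega\in\Theta_n}\frac{\|\bm XU_\omega-G(\omega)\bm\eta U_\omega\|_F}{\sqrt{dM}}\le\pi\cK\sqrt{\frac Mn}+R_n \ , \qquad R_n\coloneqq\sum_{k=1}^\infty\|\Psi_k\|\sum_{l=0}^{k-1}\rho_l \ .
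\end{align*}
The first term tends to zero by (A1). For the second, note that $\Delta_l$ is an average of $dn$ independent centered variables, so (A4) gives $\E[\Delta_l^2]\le\frac{\kappa}{dn}$. It also gives $\E[\|\eta_t\|^4]\le\kappa d^2$. Since $\frac{M^2}{dn}\to0$, for all large $n$ and all $l$ we have
\begin{align*}
& \E[\rho_l^4]^{\frac14}\le\frac{\kappa^{1/4}}{\sqrt n}\bigg(\pi\Big(\frac{M^2}{dn}\Big)^{\frac14}+2\bigg)\le\frac{3\kappa^{1/4}}{\sqrt n} \ .
\end{align*}
Minkowski's inequality and (A2) now yield $\E[R_n^4]\le81\kappa\cK^4n^{-2}$. This is summable in $n$, hence $R_n\to0$ almost surely. \qed

\appendix
\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{Lemma_Quad}}
The first two claims follow from $\E[x]=0$, $\E[xx^\top]=\Id_n$ and $U^*U=\Id_M$. For the Hermitian matrix $B=UAU^*$ we have
\begin{align*}
& M\,y^*Ay-\tr(B)=\sum_tB_{tt}(x_t^2-1)+2\sum_{t<t'}\Re(B_{tt'})\,x_tx_{t'} \ .
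\end{align*}
The summands are centered and uncorrelated, so the variance of this expression is at most
\begin{align*}
& \kappa\sum_tB_{tt}^2+4\sum_{t<t'}|B_{tt'}|^2\le\kappa\|B\|_F^2=\kappa\|A\|_F^2\le\kappa M\|A\|^2 \ .
\end{align*}
Divide by $M^2$. \qed

\subsection{Proof of Lemma \ref{Lemma_Lip}}
Put $E=W'-W$, $W_\tau=W+\tau E$ and $K_\tau=(\Id_d+W_\tau W_\tau^*)^{-2}W_\tau$. The matrix $K_\tau$ has at most $d$ non-zero singular values, each of the form $x/(1+x^2)^2\le\frac12$. Thus $\|K_\tau\|_F\le\frac12\sqrt d$ and
\begin{align*}
& \Big|\frac{\partial}{\partial\tau}\Phi(W_\tau)\Big|=\frac2d\,\big|\Re\tr(E^*K_\tau)\big|\le\frac{\|E\|_F}{\sqrt d} \ .
\end{align*}
Integrate over $\tau\in[0,1]$. \qed

\subsection{Proof of Lemma \ref{Lemma_Conv}}
By Helly's theorem, every subsequence of $(\mu_n)$ has a further subsequence that converges vaguely to a finite measure $\mu$ on $[0,\infty)$. The integrands vanish at infinity, so the Stieltjes transforms of $\mu$ and $\nu$ agree at the points $-s^{-2}$ for all rational $s>0$. Both are analytic on $\C\setminus[0,\infty)$, so they agree everywhere and $\mu=\nu$. Vague convergence to a probability measure is weak convergence. \qed

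\end{document}
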